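\documentclass[11pt]{article}
\usepackage[top=2cm, bottom=2cm, left=2cm, right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\chamber}{\mathfrak{X}}
\newcommand{\tuples}{\mathfrak{Y}}
\newcommand{\rate}{\mathcal{J}}
\newcommand{\LI}{\mathcal{I}}
\newcommand{\LU}{\mathcal{U}}
\newcommand{\LH}{\mathcal{H}}
\newcommand{\LK}{\mathcal{K}}
\newcommand{\LT}{\mathcal{T}}
\newcommand{\dist}{\mathrm{dist}}
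\newcommand{\osc}{\mathrm{osc}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\eps}{\epsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Large deviation for half-watermelon and multi-radial SLE:\\ a pathwise proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Huang and Wu proved that half-watermelon $\SLE_\kappa$ and multi-radial $\SLE_\kappa$ with spiral satisfy a large deviation principle as $\kappa\to0+$, in the uniform topology on entire capacity-parameterized curves, with the multi-time Loewner energy as good rate function. We give a short proof of both theorems at once, starting from Schilder's theorem. It uses neither return estimates nor the large deviation principle for a single SLE. They are replaced by one bound on the oscillation of Brownian motion, from which the regularity, simplicity and transience of the curves follow deterministically.
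\end{abstract}

\tableofcontents

\section{Introduction}

Conformal invariance and the domain Markov property single out Schramm--Loewner evolution (SLE) among the laws of one random curve. For several curves, Dub\'edat~\cite{Dub07} showed that such laws are governed by partition functions solving the Belavin--Polyakov--Zamolodchikov equations. The basic product solutions of these equations correspond to half-watermelon SLE, whose curves share a target on the boundary, and to multi-radial SLE with spiral, whose curves share a target in the interior. Chen, Huang and Wu~\cite{CHW26} established the large deviation principle for both models as $\kappa\to0+$. We restate their results as Theorems~\ref{thm::chordal} and~\ref{thm::radial}. The contribution of the present article is a simpler proof.

Throughout, an \emph{$n$-polygon} $(\Omega;\bs x)$ consists of a simply connected domain $\Omega\subsetneq\mathbb C$ with locally connected boundary and of distinct boundary points $\bs x=(x_1,\ldots,x_n)$ in counterclockwise order. Probability measures $\PP^{(\kappa)}$ on a metric space satisfy the \emph{large deviation principle with good rate function} $\rate$ if the sets $\{\rate\le L\}$ are compact for $L<\infty$ and, for all open $O$ and closed $F$,
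\[
\liminf_{\kappa\to0+}\kappa\log\PP^{(\kappa)}[O]\ge-\inf_O\rate,\qquad
\limsup_{\kappa\to0+}\kappa\log\PP^{(\kappa)}[F]\le-\inf_F\rate.
\]

\subsection{Large deviation for half-watermelon SLE}

\paragraph*{Curve spaces.}
Let $(\Omega;\bs x,y)$ be an $(n+1)$-polygon. The space $\chamber_n(\Omega;\bs x,y)$ consists of the tuples $\bs\gamma=(\gamma^1,\ldots,\gamma^n)$ in which $\gamma^j$ is a simple curve from $x_j$ to $y$, lying in $\Omega$ apart from its ends, and different curves meet only at $y$. We map $(\Omega,y)$ conformally to $(\HH,\infty)$ and parameterize each curve over $[0,\infty]$ by its own half-plane capacity. Given a conformal map $\varphi$ from $\Omega$ onto the unit disc $\U$, put
\begin{equation}\label{eqn::metric}
\dist_\chamber(\bs\gamma,\tilde{\bs\gamma})=\max_{1\le j\le n}\,\sup_{t\ge0}|\varphi(\gamma^j_t)-\varphi(\tilde\gamma^j_t)|.
\end{equation}

\begin{definition}[Half-watermelon SLE]\label{def::chordal}
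For $\kappa\in(0,4]$, half-$n$-watermelon $\SLE_\kappa$ is the law on $\chamber_n(\Omega;\bs x,y)$ obtained recursively as follows. Sample $\gamma^1$ as chordal $\SLE_\kappa(2,\ldots,2)$ from $x_1$ to $y$ with force points $x_2,\ldots,x_n$. Then sample the other curves as half-$(n-1)$-watermelon $\SLE_\kappa$ in $(\Omega\setminus\gamma^1;x_2,\ldots,x_n,y)$.
\end{definition}

\begin{theorem}[{\cite[Theorem~1.2]{CHW26}}]\label{thm::chordal}
For every $n\ge1$ and every $(n+1)$-polygon, half-$n$-watermelon $\SLE_\kappa$ satisfies the large deviation principle in $(\chamber_n(\Omega;\bs x,y),\dist_\chamber)$ as $\kappa\to0+$. The rate function is good and is the multi-time chordal Loewner energy of Definition~\ref{def::energy}.
\end{theorem}

For one curve, the link between Loewner energy and large deviation is due to Wang~\cite{Wan19}. The principle was then proved in the Hausdorff metric by Peltola and Wang~\cite{PW24}, in the locally uniform topology by Guskov~\cite{Gus23}, and in the metric~\eqref{eqn::metric} by Abuzaid and Peltola~\cite{AP25}.

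\subsection{Large deviation for multi-radial SLE with spiral}

\paragraph*{Curve spaces.}
Let $(\Omega;\bs x)$ be an $n$-polygon and $z\in\Omega$. The space $\chamber_n(\Omega;\bs x;z)$ is defined as above, with common endpoint $z$. We now take $\varphi(z)=0$, parameterize each $\varphi(\gamma^j)$ by its own radial capacity, and again use the metric~\eqref{eqn::metric}.

\begin{definition}[Multi-radial SLE with spiral]\label{def::radial}
For $\kappa\in(0,4]$ and $\mu\in\R$, the $n$-radial $\SLE_\kappa^\mu$ is the following law on $\chamber_n(\Omega;\bs x;z)$. Sample $\gamma^1$ as radial $\SLE^\mu_\kappa(2,\ldots,2)$ from $x_1$ to $z$ with force points $x_2,\ldots,x_n$. Then sample the other curves as half-$(n-1)$-watermelon $\SLE_\kappa$ in $(\Omega\setminus\gamma^1;x_2,\ldots,x_n,z)$.
\end{definition}

\begin{theorem}[{\cite[Theorem~1.4]{CHW26}}]\label{thm::radial}
For every $n\ge1$, $\mu\in\R$ and every $n$-polygon with $z\in\Omega$, the $n$-radial $\SLE^\mu_\kappa$ satisfies the large deviation principle in $(\chamber_n(\Omega;\bs x;z),\dist_\chamber)$ as $\kappa\to0+$. The rate function is good and is the multi-time radial Loewner energy of Definition~\ref{def::energy}.
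\end{theorem}

The model was built in~\cite{HL21} for $\mu=0$ and in~\cite{KWW24,HPW25} with spiral. The case $n=1$, $\mu=0$ of Theorem~\ref{thm::radial} is in~\cite{AP25}. Abuzaid, Healey and Peltola~\cite{AHP26} proved its counterpart for $\mu=0$ in the common-time parameterization.

\medbreak
The proofs in~\cite{CHW26} and~\cite{AHP26} start from the one-curve theorem of~\cite{AP25}, pass to $n$ curves in finite time by a generalized Varadhan lemma, and reach infinite time through return estimates. These estimates, which descend from~\cite{FL15}, bound the probability that a curve retreats after approaching its target. In~\cite{CHW26} they are derived separately in the two settings, using monotone couplings with Bessel-type processes. We need none of these steps, and the one-curve theorem comes out as a special case. Our proof treats both settings together and has three ingredients.
\begin{itemize}
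\item First, we call a driving function $W$ \emph{tame} if the integrals $\int\osc(W;[t-s,t])^2(a+s)^{-2}\,\ud s$ grow at most like a small multiple of $\log(2+t+1/a)$. One differential inequality (Lemma~\ref{lem::flow}) bounds the hyperbolic derivative of the reverse Loewner flow by this integral. Consequently, tame driving functions give a compact family of entire simple curves (Proposition~\ref{prop::compact}).
\item Second, the driving function of each of the $n$ curves is tame outside an event of probability $\ee^{-M/\kappa}$ (Proposition~\ref{prop::tame}). For its Brownian part this is Gaussian concentration. The same bound on the Brownian part keeps the force points away, path by path.
\item Third, with compactness in hand, it is enough to find the probability that the driving functions stay near given ones for a finite time (Proposition~\ref{prop::local}). This is read off from Schilder's theorem and the density with respect to independent SLEs.
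\end{itemize}
Besides textbook facts, the only input is the known construction of the two models, recalled in Section~\ref{subsec::energy}.

Several ideas are borrowed. Obtaining the curve from a derivative bound goes back to Rohde and Schramm~\cite{RS05}, and such bounds are used to strengthen the topology of a finite-time large deviation principle in~\cite{Gus23,AP25}. Controlling the real part of the reverse flow by the oscillation of the driving function is a known device, see~\cite{RTZ18}, where a different integral condition on the driving function yields Lipschitz graphs. See~\cite{FS17,STW19} for related pathwise results. Polynomial lower bounds on the distance to the force points also define the ``good events'' of~\cite{CHW26}. The rate function is identified from the density as in~\cite{PW24,CHW26,AHP26}. What we add is the tameness condition and its use for small scales, large times and force points simultaneously.

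\paragraph*{Outline.}
Section~\ref{sec::pre} sets up common notation for the two settings and proves the estimate on Brownian motion. Sections~\ref{sec::compact}, \ref{sec::tame} and~\ref{sec::LDP} supply the three ingredients in turn. The theorems are proved in Section~\ref{subsec::infinite}.

\section{Preliminaries}\label{sec::pre}

Sections~\ref{subsec::Loewner} and~\ref{subsec::energy} collect known material. Section~\ref{subsec::BM} contains Lemma~\ref{lem::BM}, the probabilistic estimate behind Proposition~\ref{prop::tame}.

\subsection{Chordal and radial Loewner chains}\label{subsec::Loewner}

By conformal invariance we work in $\HH$ with target $\infty$, or in $\U$ with target $0$. In the radial setting we lift everything to $\HH$ through $z\mapsto\ee^{\ii z}$. The starting points become real numbers $x_1<\cdots<x_n<x_1+2\pi$, and the target becomes $\Im z=\infty$. With $\br t=2+t$, we use the following dictionary:
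\[
\begin{array}{l|ccccc}
 & v(z) & P & \varpi(y) & R_t & \text{spiraling rate}\\ \hline
\text{chordal} & 2/z & \{0\} & y & \br t & \mu=0\\
\text{radial} & \cot(z/2) & 2\pi\Z & \sinh y & 1 & \mu\in\R
\end{array}
\]
The words ``simple'' and ``disjoint'' are understood modulo $P$. The metric $|\ud z|/\varpi(\Im z)$ is the hyperbolic metric of $\HH$, or the lift of that of $\U$. For $Y>0$ we have
\begin{equation}\label{eqn::v}
-\Im v(X+\ii Y)=\sum_{p\in P}\frac{2Y}{(X-p)^2+Y^2},\qquad
\cot\frac{X+\ii Y}{2}=\frac{\sin X-\ii\sinh Y}{\cosh Y-\cos X}.
\end{equation}

\paragraph*{Loewner chain.}
The mapping-out function of a hull $K$ is the conformal map $g:\HH\setminus(K+P)\to\HH$ such that, as $\Im z\to\infty$, the difference $g(z)-z$ tends to $0$ in the chordal setting, and to $-\ii$ times the capacity of $K$ in the radial setting. Let $\chamber(x)$ be the space of capacity-parameterized simple curves from $x$ to the target that lie in $\HH$ at all times $t\in(0,\infty)$. For $\gamma\in\chamber(x)$, the mapping-out functions $g_t$ of $\gamma_{[0,t]}$ satisfy
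\begin{equation}\label{eqn::Loewner}
\partial_tg_t(z)=v(g_t(z)-W_t),\qquad g_0(z)=z,
\end{equation}
where the driving function $W$ is continuous and $W_0=x$. It determines the curve through
\begin{equation}\label{eqn::tip}
\gamma_t=\lim_{y\to0+}g_t^{-1}(W_t+\ii y).
\end{equation}

\paragraph*{Reverse flow.}
Let $W$ be any continuous function and let $g_t$ solve~\eqref{eqn::Loewner}. For fixed $t$, the maps $h_s=g_{t-s}\circ g_t^{-1}:\HH\to\HH$ solve
\begin{equation}\label{eqn::reverse}
\partial_sh_s(z)=-v(h_s(z)-W_{t-s}),\qquad h_0(z)=z,\qquad 0\le s\le t.
\end{equation}
By~\eqref{eqn::v}, the function $Y_s=\Im h_s(z)$ satisfies $0<\dot Y\le1+2/Y$, so that $\partial_sY^2\le5+Y^2$. In the radial setting, also $\dot Y\ge\tanh(Y/2)$. Hence
\begin{equation}\label{eqn::height}
Y_0^2\le Y_s^2\le\ee^s(Y_0^2+5s),\qquad\text{and in the radial setting}\quad\sinh(Y_s/2)\ge\ee^{s/2}\sinh(Y_0/2).
\end{equation}
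Since $v$ is bounded and Lipschitz on $\{\Im z\ge y\}$ for each $y>0$, Gr\"onwall's inequality shows that $g_t^{-1}(z)=h_t(z)$ is jointly continuous in $t$, $z\in\HH$ and $W$. Here and below, driving functions carry the topology of locally uniform convergence.

\subsection{Multi-time Loewner energy and multi-time martingale}\label{subsec::energy}

\paragraph*{Multi-time parameter.}
Equip $\tuples=\prod_j\chamber(x_j)$ with the metric~\eqref{eqn::metric}. The disjoint tuples form the subspace $\chamber_n$ appearing in the theorems. For $\bs\gamma\in\tuples$, let $W^j$ and $g^j_t$ be the driving function and the Loewner chain of $\gamma^j$. Suppose that $\bs\gamma$ is \emph{disjoint up to} $\bs t=(t_1,\ldots,t_n)\in[0,\infty)^n$, that is, the arcs $\gamma^j_{[0,t_j]}$ are disjoint. Let $g_{\bs t}$ be the mapping-out function of their union and $\aleph_{\bs t}$ its capacity. The map $g_{\bs t,j}=g_{\bs t}\circ(g^j_{t_j})^{-1}$ is the mapping-out function of $g^j_{t_j}(\cup_{i\ne j}\gamma^i_{[0,t_i]})$. It is analytic at $W^j_{t_j}$, with derivative in $(0,1]$. The images of the tips are
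\[
\bs\xi_{\bs t}=(\xi^1_{\bs t},\ldots,\xi^n_{\bs t}),\qquad \xi^j_{\bs t}=g_{\bs t,j}(W^j_{t_j}).
\]
Let $m_{\bs t}$ be the sum, over $2\le k\le n$, of the Brownian loop measure~\cite{LW04} of the loops (in $\HH$, respectively $\U$) that hit at least $k$ of the arcs. By~\cite[Lemma~2.3]{HWY23} and~\cite[Lemma~2.7]{HPW25}, we have $m_{\bs0}=0$ and
\begin{equation}\label{eqn::Schwarzian}
\partial_{t_j}m_{\bs t}=-\tfrac13\mathcal Sg_{\bs t,j}(W^j_{t_j})+\bs1_{\mathrm{rad}}\,\tfrac16\big(1-g'_{\bs t,j}(W^j_{t_j})^2\big),
\end{equation}
where $\mathcal S$ is the Schwarzian derivative, and $\bs1_{\mathrm{rad}}$ is $1$ in the radial setting and $0$ in the chordal one. In the chordal and radial settings respectively, put
\[
\LU(\bs x)=-2\sum_{i<j}\log(x_j-x_i),\qquad
\LU(\bs x)=-2\sum_{i<j}\log\sin\frac{x_j-x_i}2-\mu\sum_jx_j,
\]
and define
\begin{equation}\label{eqn::Phi}
\begin{split}
\Phi_{\bs t}(\bs\gamma;\kappa)={}&\LU(\bs x)-\LU(\bs\xi_{\bs t})+\frac{6-\kappa}2\sum_j\log g'_{\bs t,j}(W^j_{t_j})-\frac{(6-\kappa)(8-3\kappa)}4m_{\bs t}\\
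&+\bs1_{\mathrm{rad}}\bigg(\frac{n^2-1-\mu^2}2\aleph_{\bs t}+\frac{(6-\kappa)(2-\kappa)}8\Big(\sum_jt_j-\aleph_{\bs t}\Big)\bigg).
\end{split}
\end{equation}

\begin{definition}[Multi-time Loewner energy]\label{def::energy}
Let $\LI_{\bs t}(\bs\gamma)=\frac12\sum_j\int_0^{t_j}(\dot W^j_s)^2\ud s$, understood as $\infty$ unless each $W^j$ is absolutely continuous on $[0,t_j]$. Set
\[
\rate_{\bs t}(\bs\gamma)=\LI_{\bs t}(\bs\gamma)-\Phi_{\bs t}(\bs\gamma;0)
\]
if $\bs\gamma$ is disjoint up to $\bs t$, and $\rate_{\bs t}(\bs\gamma)=\infty$ otherwise. The multi-time Loewner energy is $\rate=\lim_{\bs t\to\bs\infty}\rate_{\bs t}$.
\end{definition}

This energy is due to Chen, Huang, Peltola and Wu, see~\cite[Sections~4.1 and~6.1]{CHW26}. The limit exists because $\rate_{\bs t}$ increases with $\bs t$, a fact that we recover in Section~\ref{sec::LDP}.

\paragraph*{Multi-time martingale.}
From now on, $\PP^{(\kappa)}$ is the law in Definition~\ref{def::chordal} or~\ref{def::radial}, viewed on $\tuples$. We write $\QQ^{(\kappa)}$ for the law of $n$ independent $\SLE_\kappa$ curves, under which $W^j=x_j+\sqrt\kappa B^j$ with independent standard Brownian motions $B^j$. The models are constructed by tilting $\QQ^{(\kappa)}$, as follows.

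\begin{lemma}[{\cite[Lemma~2.5]{HWY23}, \cite[Theorem~1.3 and Lemma~2.11]{HPW25}}]\label{lem::density}
Let $\kappa\in(0,4]$. If the event $E$ is determined by the curves up to $\bs t$, then
\begin{equation}\label{eqn::density}
\PP^{(\kappa)}[E]=\int_{E\cap\{\text{disjoint up to }\bs t\}}\exp\big(\Phi_{\bs t}(\bs\gamma;\kappa)/\kappa\big)\,\ud\QQ^{(\kappa)}.
\end{equation}
Under $\PP^{(\kappa)}$, each $\gamma^j$ is an $\SLE_\kappa(2,\ldots,2)$ with spiraling rate $\mu$: for a standard Brownian motion $B$,
\begin{equation}\label{eqn::SDE}
W^j_t=x_j+\sqrt\kappa B_t+\int_0^tb_r\,\ud r,\qquad b_t=\mu+\sum_{i\ne j}v\big(W^j_t-g^j_t(x_i)\big).
\end{equation}
\end{lemma}

For $n=1$ this is the Cameron--Martin formula. As $\gamma^j$ does not return to $\R$, the force points $g^j_t(x_i)+P$ never meet $W^j_t$.

\subsection{An estimate on Brownian motion}\label{subsec::BM}

Extend a continuous function $f:[0,\infty)\to\R$ by $f(0)$ to negative times. For $t\ge0$, $a>0$ and $\ell\in[0,\infty]$, define
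\[
\osc_t(f;s)=\max_{[t-s,t]}f-\min_{[t-s,t]}f,\qquad
\LH_t(f;a,\ell)=\int_0^\ell\frac{\osc_t(f;s)^2}{(a+s)^2}\,\ud s.
\]

\begin{lemma}\label{lem::BM}
Let $M>0$ and $0<\kappa\le10^{-4}$. With probability at least $1-\ee^{-M/\kappa}$, the path $\beta=\sqrt\kappa B$ satisfies
\begin{equation}\label{eqn::BM}
\LH_t(\beta;a,\infty)\le16M+\tfrac1{32}\log(\br t+1/a)\qquad\text{for all }t\ge0,\ a>0.
\end{equation}
\end{lemma}

\begin{proof}
We use Gaussian concentration~\cite[Theorem~7.1]{Led01} in the following form. If $N$ is a continuous seminorm on $\mathrm C[0,T]$ and $N(f)\le2\|\dot f\|_{L^2}$ for absolutely continuous $f$, then $\PP[N(B)>\E N(B)+r]\le\ee^{-r^2/8}$ for $r>0$.

For integers $k,m\ge1$, put
\[
N_{k,m}(f)^2=\int_{1/k}^\infty\osc_{m/k}(f;s)^2\,\frac{\ud s}{s^2},\qquad\Lambda=\Lambda_{k,m}=\log\big((k+1)(m+1)\big).
\]
Since $\osc_t(f;s)\le\int_{t-s}^t|\dot f|$, Hardy's inequality $\int_0^\infty(s^{-1}\int_0^s\phi)^2\ud s\le4\int_0^\infty\phi^2$ gives $N_{k,m}(f)\le2\|\dot f\|_{L^2}$. Doob's inequality gives $\E[\osc_t(B;s)^2]\le16\min(s,t)$, so $\E[N_{k,m}(B)^2]\le16(1+\log m)\le32\Lambda$. Take $r^2=8(M/\kappa+2\Lambda)$. Outside an event of probability $\ee^{-M/\kappa}(k+1)^{-2}(m+1)^{-2}$,
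\[
N_{k,m}(\beta)^2\le\kappa(64\Lambda+2r^2)=16M+96\kappa\Lambda.
\]
These probabilities sum to less than $\ee^{-M/\kappa}$.

Given $t$ and $a$, choose $k=\lceil1/a\rceil$ and $m=\lfloor tk\rfloor+1$. Then $1/k\le a$ and $\osc_t(\beta;s)\le\osc_{m/k}(\beta;s+1/k)$, whence $\LH_t(\beta;a,\infty)\le N_{k,m}(\beta)^2$. Moreover $k+1\le\br t+1/a$ and $m+1\le\br tk$, so $\Lambda\le3\log(\br t+1/a)$. As $288\kappa\le1/32$, this proves~\eqref{eqn::BM}.
\end{proof}

\section{Compactness for tame Loewner chains}\label{sec::compact}

This section is deterministic. At time $t$ we inspect the driving function over a window of length
\[
\ell_t=R_t/\sqrt{\br t},
\]
which is $\br t^{1/2}$ in the chordal setting and $\br t^{-1/2}$ in the radial setting. On such windows the drift in~\eqref{eqn::SDE} will turn out to be harmless.

\begin{definition}[Tame driving function]
Let $A>0$. A continuous function $W$ is \emph{$A$-tame} if
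\begin{equation}\label{eqn::tame}
\LH_t(W;a,\ell_t)\le A+\tfrac1{16}\log(\br t+1/a)\qquad\text{for all }t\ge0,\ a>0.
\end{equation}
\end{definition}

\begin{proposition}\label{prop::compact}
The curves in $\chamber(x)$ with $A$-tame driving function form a compact set for $\dist_\chamber$. On this set, the map $\gamma\mapsto W$ is continuous.
\end{proposition}

We estimate the reverse flow in Section~\ref{subsec::flow} and deduce the proposition in Section~\ref{subsec::compact}.

\subsection{Estimate on the reverse flow}\label{subsec::flow}

\begin{lemma}\label{lem::flow}
Let $W$ be continuous, $0\le\ell\le t$ and $y>0$. Let $h$ be the reverse flow~\eqref{eqn::reverse} and $z=W_t+\ii y$. The hyperbolic derivative of $h_\ell$ at $z$ satisfies
\begin{equation}\label{eqn::flow}
D_\ell(y):=\frac{|h'_\ell(z)|\,\varpi(y)}{\varpi(\Im h_\ell(z))}\le\Big(1+\frac\ell{y^2}\Big)^{-3/4}\exp\Big(\tfrac14\LH_t(W;y^2,\ell)\Big).
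\end{equation}
\end{lemma}

\begin{proof}
Write $X_s+\ii Y_s=h_s(z)-W_{t-s}$ and $\omega_s=\osc_t(W;s)$. We first check that
\begin{equation}\label{eqn::flow_aux}
\partial_s\log D_s=-\dot Y^2,\qquad\frac{\dot Y}Y\ge\frac2{\omega^2+Y^2}.
\end{equation}
By~\eqref{eqn::reverse}, $\partial_s\log D_s=-\Re v'(X+\ii Y)-\dot Y\varpi'(Y)/\varpi(Y)$. In the two settings this equals
\[
\frac{2(X^2-Y^2)}{(X^2+Y^2)^2}-\frac2{X^2+Y^2}\qquad\text{and}\qquad
\frac{1-\cos X\cosh Y}{(\cosh Y-\cos X)^2}-\frac{\cosh Y}{\cosh Y-\cos X},
\]
and both expressions are $-(\Im v(X+\ii Y))^2=-\dot Y^2$.

Next, let $r$ be the last zero of $X$ in $[0,s]$; note that $X_0=0$. Then $X_s=W_{t-r}-W_{t-s}-\int_r^s\Re v(X+\ii Y)$. As long as $\Re v$ has the sign of $X$, this gives $|X_s|\le\omega_s$. That is always so in the chordal setting. In the radial setting it is so until $|X|$ first reaches $\pi$, and from then on $\omega_s\ge\pi$. In all cases $\dist(X_s,P)\le\omega_s$. Keeping only the nearest pole in~\eqref{eqn::v} yields the inequality in~\eqref{eqn::flow_aux}.

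Now put $\sigma=y^2+s$ and
\[
F_s=\log\frac{Y_s}{\sqrt\sigma}-\frac{Y_s^2}{2\sigma}.
\]
The function $\log u-u^2/2$ is maximal at $u=1$, so $F_\ell\le F_0$. Using~\eqref{eqn::flow_aux} and then the inequality of arithmetic and geometric means,
\begin{align*}
\dot Y^2+\dot F&=\Big(\dot Y-\frac Y{2\sigma}\Big)^2+\frac{Y^2}{4\sigma^2}+\frac{\dot Y}Y-\frac1{2\sigma}\\
&\ge\frac{\omega^2+Y^2}{4\sigma^2}+\frac2{\omega^2+Y^2}-\frac1{2\sigma}-\frac{\omega^2}{4\sigma^2}
\;\ge\;\frac{\sqrt2-1/2}{\sigma}-\frac{\omega^2}{4\sigma^2}.
\end{align*}
Integrate over $[0,\ell]$. The left side contributes at most $-\log D_\ell$, and $\sqrt2-1/2>3/4$. This gives~\eqref{eqn::flow}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop::compact}}\label{subsec::compact}

\begin{proof}[Proof of Proposition~\ref{prop::compact}]
Let $\LT$ be the set of $A$-tame functions with $W_0=x$. It is closed. For $2a\le\ell_t$, restricting the integral in~\eqref{eqn::tame} to $[a,2a]$ gives $\osc_t(W;a)^2\le6a\big(A+\frac1{16}\log(\br t+1/a)\big)$. Thus $\LT$ is compact by the Arzel\`a--Ascoli theorem. The constants below are uniform over $W\in\LT$.

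\medbreak
\emph{Step 1: the limit~\eqref{eqn::tip} exists and is continuous in $(t,W)\in[0,\infty)\times\LT$.}
Let $t\le T$ and $y\le1$. The functions in $\LT$ are uniformly bounded on $[0,T]$, so $\LH_t(W;y^2,t)\le\LH_t(W;y^2,\ell_t)+C_T$. By~\eqref{eqn::height}, $\varpi(\Im h_t(W_t+\ii y))/\varpi(y)\le C_T(1+t/y^2)^{1/2}$. Lemma~\ref{lem::flow} with $\ell=t$ therefore gives
\[
|(g_t^{-1})'(W_t+\ii y)|\le C_T\,y^{-1/32}.
\]
This is integrable at $y=0$. Hence the continuous functions $(t,W)\mapsto g_t^{-1}(W_t+\ii y)$ converge uniformly on $[0,T]\times\LT$ as $y\to0$. We denote the limit by $\gamma_t$.

\medbreak
\emph{Step 2: the height of the tip.}
Let $0<\ell\le\min(t,\ell_t)$. Since $\br t+y^{-2}\le(\br t+1/\ell)(1+\ell/y^2)$, Lemma~\ref{lem::flow} and~\eqref{eqn::tame} give, for all $y>0$,
\[
D_\ell(y)\le\ee^{A/4}(\br t+1/\ell)^{1/64}\Big(1+\frac\ell{y^2}\Big)^{-1/2}\le\frac y{y_*},\qquad\text{where }y_*=\frac{\ee^{-A/4}\sqrt\ell}{(\br t+1/\ell)^{1/64}}.
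\]
So the path $y\mapsto h_\ell(W_t+\ii y)$, $0<y\le y_*$, has hyperbolic length $\int_0^{y_*}D_\ell(y)\,\ud y/\varpi(y)\le1$. At $y=y_*$ its imaginary part is at least $y_*$. We have $\varpi(u)\le2u$ for $u\le y_*$, because $y_*\le1$ in the radial setting. Thus the path never descends below height $\ee^{-2}y_*$. Its height is also bounded above, so it has finite Euclidean length and converges as $y\to0$ to some $\zeta$. From $g_t^{-1}=g_{t-\ell}^{-1}\circ h_\ell$ we get
\begin{equation}\label{eqn::zeta}
\gamma_t=g_{t-\ell}^{-1}(\zeta),\qquad\Im\zeta\ge\ee^{-2}y_*.
\end{equation}
This has two consequences.
\begin{itemize}
\item \emph{Simplicity.} Let $0\le s<t$ and take $\ell\le t-s$. By~\eqref{eqn::zeta}, $\gamma_t$ lies in $g_s^{-1}(\HH)$. This is a $P$-periodic subdomain of $\HH$, and by~\eqref{eqn::tip} it does not contain $\gamma_s$. So $\gamma$ is simple and lies in $\HH$ at positive times.
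\item \emph{Uniform transience.} Let $t\ge2$ and take $\ell=\ell_t$, so that $y_*\ge c\sqrt{\ell_t}\,\br t^{-1/64}$. Apply~\eqref{eqn::height} to $g_{t-\ell}^{-1}(\zeta)$. In the chordal and radial settings respectively,
\begin{equation}\label{eqn::transience}
\Im\gamma_t\ge c\,\br t^{1/5},\qquad\sinh(\Im\gamma_t/2)\ge c\,\ee^{t/2}\br t^{-1/2}.
\end{equation}
\end{itemize}
By Step~1 and~\eqref{eqn::transience}, the map $W\mapsto\gamma$ is continuous on $\LT$ for $\dist_\chamber$.

\medbreak
\emph{Step 3: compactness.}
Let $\gamma^{(k)}\in\chamber(x)$ have driving functions $W^{(k)}\in\LT$. Along a subsequence, $W^{(k)}\to W\in\LT$. Then $\gamma^{(k)}$ converges for $\dist_\chamber$ to the simple transient curve $\gamma$ built from $W$ above. The conformal maps $(g^{(k)}_t)^{-1}$ converge to $g_t^{-1}$, and the set $\HH\setminus(\gamma_{[0,t]}+P)$ is connected. Carath\'eodory's kernel theorem~\cite[Theorem~1.8]{Pom92} identifies this set with $g_t^{-1}(\HH)$. Hence $\gamma\in\chamber(x)$, and its driving function is $W$. We have shown that the graph of $\gamma\mapsto W$ over the tame curves is compact, which proves both assertions.
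\end{proof}

\section{Tameness for SLE with force points and spiral}\label{sec::tame}

We now show that the compact sets of Section~\ref{sec::compact} carry all but an exponentially small part of the mass.

\begin{proposition}\label{prop::tame}
For every $M>0$ there is $A=A(M,\bs x,\mu)$ such that, for $0<\kappa\le10^{-4}$ and $1\le j\le n$,
\[
\PP^{(\kappa)}[W^j\text{ is not $A$-tame}]\le\ee^{-M/\kappa},\qquad\QQ^{(\kappa)}[W^j\text{ is not $A$-tame}]\le\ee^{-M/\kappa}.
\]
\end{proposition}

\subsection{Proof of Proposition~\ref{prop::tame}}

\begin{proof}[Proof of Proposition~\ref{prop::tame}]
Write $W=W^j=x_j+\beta+\int b$ as in~\eqref{eqn::SDE}, with $b=0$ under $\QQ^{(\kappa)}$. By Lemma~\ref{lem::BM}, it is enough to show that $W$ is tame when~\eqref{eqn::BM} holds. Lemma~\ref{lem::drift} below shows that in this case
\begin{equation}\label{eqn::drift}
b_t^2\le C/\ell_t\qquad\text{for all }t\ge0,
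\end{equation}
with $C=C(M,\bs x,\mu)$. For $r\ge0$ in $[t-\ell_t,t]$ we have $\ell_r\ge\ell_t/2$. Hence, for $s\le\ell_t$,
\[
\osc_t(W;s)^2\le2\,\osc_t(\beta;s)^2+4Cs^2/\ell_t.
\]
It follows that $\LH_t(W;a,\ell_t)\le2\LH_t(\beta;a,\infty)+4C$. So $W$ is $A$-tame with $A=32M+4C$.
\end{proof}

\subsection{Estimate on the force points}

A nearby force point repels the driving function. To approach it, the noise must be large on every intermediate scale, and~\eqref{eqn::BM} limits the number of such scales.

\begin{lemma}\label{lem::drift}
If $W=W^j$ solves~\eqref{eqn::SDE} and $\beta=\sqrt\kappa B$ satisfies~\eqref{eqn::BM}, then~\eqref{eqn::drift} holds.
\end{lemma}

\begin{proof}
Since $\mu^2\le\mu^2/\ell_t$ in both settings, we may assume $n\ge2$. Let $\Delta^+_t$ and $\Delta^-_t$ be the distances from $W_t$ to the nearest point of $\{g^j_t(x_i):i\ne j\}+P$ on its right and on its left, or $\infty$ if there is none. In the radial setting $v$ decreases on $(0,2\pi)$, where it satisfies $v(u)\le2/u$ and $v(2\pi-u)=-v(u)$. Thus, in both settings,
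\begin{equation}\label{eqn::forces}
-2/\Delta^-_t\le v(g^j_t(x_i)-W_t)\le2/\Delta^+_t,\qquad i\ne j.
\end{equation}
So it suffices to prove $(\Delta^\pm_t)^2\ge c\,\ell_t$. By symmetry we consider only $\Delta=\Delta^+$, which we may assume finite.

\medbreak
\emph{Step 1: repulsion.}
When $L=\Delta+\Delta^-$ is finite, $\dot L=v(\Delta)+v(\Delta^-)$. In the chordal setting this is at least $8/L$. In the radial setting it is nonnegative, because $L\le2\pi$. In all cases $L_t^2\ge cR_t$. We can therefore fix $c_0\in(0,1]$, depending only on $\bs x$ and $\mu$, such that $\Delta_r^2\le c_0R_r$ implies
\[
r>0,\qquad\Delta^-_r\ge4n\Delta_r,\qquad v(\Delta_r)-|\mu|\ge\frac3{2\Delta_r}.
\]
We have $\ud\Delta_r=(v(\Delta_r)-b_r)\,\ud r-\ud\beta_r$. At such times $r$, the bound~\eqref{eqn::forces} gives
\begin{equation}\label{eqn::repulsion}
v(\Delta_r)-b_r\ge v(\Delta_r)-|\mu|-2n/\Delta_r^-\ge1/\Delta_r.
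\end{equation}

\medbreak
\emph{Step 2: a small gap forces large oscillations.}
Fix $t$ and put $S=c_0R_t/2$, so that $S\le c_0R_r$ for all $r\ge0$ in $[t-S,t]$. We claim that
\begin{equation}\label{eqn::gap}
\Delta_t+\osc_t(\beta;s)\ge\sqrt s\qquad\text{for }0<s\le S.
\end{equation}
Suppose this fails for some $s$. Let $r$ be the smallest time in $[\max(t-s,0),t]$ such that $\Delta\le\sqrt s$ on $[r,t]$. Step~1 applies throughout $[r,t]$, so $r>0$ and, by~\eqref{eqn::repulsion},
\[
\Delta_r\le\Delta_t+\osc_t(\beta;s)-\frac{t-r}{\sqrt s}<\sqrt s-\frac{t-r}{\sqrt s}.
\]
In particular $\Delta_r<\sqrt s$, and the minimality of $r$ forces $r=t-s$. But then $\Delta_r<0$, a contradiction.

\medbreak
\emph{Step 3: counting scales.}
Put $a=4\Delta_t^2$. By~\eqref{eqn::gap}, $\osc_t(\beta;s)^2/(a+s)^2\ge1/(16s)$ for $a\le s\le S$. Therefore
\[
\tfrac1{16}\log(S/a)\le\LH_t(\beta;a,\infty)\le16M+\tfrac1{32}\log(\br t+1/a),
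\]
the first inequality being trivial if $a>S$. This gives $S\le\ee^{256M}\big(a\sqrt{\br t}+\sqrt a\big)$. Hence $a\ge c\min(R_t/\sqrt{\br t},R_t^2)=c\,\ell_t$, as required.
\end{proof}

\section{Large deviation for half-watermelon and multi-radial SLE}\label{sec::LDP}

For $M>0$, let $\LK_M\subset\tuples$ be the set of tuples whose driving functions are all $A$-tame, with $A$ as in Proposition~\ref{prop::tame}. By Propositions~\ref{prop::compact} and~\ref{prop::tame}, the set $\LK_M$ is compact, the driving functions depend continuously on $\bs\gamma\in\LK_M$, and
\begin{equation}\label{eqn::tight}
\PP^{(\kappa)}[\LK_M^c]\le n\ee^{-M/\kappa},\qquad\QQ^{(\kappa)}[\LK_M^c]\le n\ee^{-M/\kappa},\qquad\text{for }\kappa\le10^{-4}.
\end{equation}
It remains to find the probabilities of the tubes
\[
U_{\bs t}(\bs\gamma,r)=\big\{\tilde{\bs\gamma}\in\tuples:|\tilde W^j-W^j|<r\text{ on }[0,t_j]\text{ for all }j\big\}.
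\]

\begin{proposition}\label{prop::local}
For every $\bs\gamma\in\tuples$ and $\bs t\in[0,\infty)^n$,
\[
\lim_{r\to0}\liminf_{\kappa\to0+}\kappa\log\PP^{(\kappa)}[U_{\bs t}(\bs\gamma,r)]=\lim_{r\to0}\limsup_{\kappa\to0+}\kappa\log\PP^{(\kappa)}[U_{\bs t}(\bs\gamma,r)]=-\rate_{\bs t}(\bs\gamma).
\]
\end{proposition}

We prove this in Section~\ref{subsec::finite} and deduce the theorems in Section~\ref{subsec::infinite}.

\subsection{Large deviation in finite time: proof of Proposition~\ref{prop::local}}\label{subsec::finite}

Fix $\bs\gamma$ and $\bs t$. Let $V_\delta$ be the set of $\tilde{\bs\gamma}\in U_{\bs t}(\bs\gamma,\delta)$ such that also $|\tilde\gamma^j-\gamma^j|<\delta$ on $[0,t_j]$ for all $j$.

\begin{lemma}\label{lem::Phi}
\begin{itemize}
\item[(1)] If $\bs\gamma$ is disjoint up to $\bs t$, then so is every $\tilde{\bs\gamma}\in V_\delta$ for small $\delta$, and $\Phi_{\bs t}(\tilde{\bs\gamma};\kappa)\to\Phi_{\bs t}(\bs\gamma;0)$ uniformly over $V_\delta$ as $\delta,\kappa\to0$.
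\item[(2)] Otherwise, $\Phi_{\bs t}(\tilde{\bs\gamma};\kappa)\to-\infty$ as $\delta\to0$, uniformly over $\kappa\le1$ and over the tuples $\tilde{\bs\gamma}\in V_\delta$ that are disjoint up to $\bs t$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Disjoint compact arcs are at positive distance, which gives the first claim. Consider tuples $\tilde{\bs\gamma}\in V_\delta$ with $\delta\to0$, and multi-times $\tilde{\bs s}\to\bs s$ in $[\bs0,\bs t]$. By continuous dependence in~\eqref{eqn::Loewner}, the arcs $\tilde g^j_{\tilde s_j}(\tilde\gamma^i_{[0,\tilde s_i]})$, $i\ne j$, converge uniformly to the arcs $g^j_{s_j}(\gamma^i_{[0,s_i]})$, which avoid $W^j_{s_j}+P$. The kernel theorem and Schwarz reflection give $\tilde\aleph_{\tilde{\bs s}}\to\aleph_{\bs s}$, and $\tilde g_{\tilde{\bs s},j}\to g_{\bs s,j}$ uniformly in a complex neighborhood of $W^j_{s_j}$. So the value and the derivatives of $\tilde g_{\bs s,j}$ at $\tilde W^j_{s_j}$ converge, uniformly in $\bs s\in[\bs0,\bs t]$. In view of~\eqref{eqn::Schwarzian}, every term of~\eqref{eqn::Phi} converges.

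(2) Two of the arcs of $\bs\gamma$ share an interior point $z$. The corresponding arcs of $\tilde{\bs\gamma}$ both cross the annulus $\{\delta<|w-z|<\rho\}$, for a fixed small $\rho$. Any loop that lies in this annulus and surrounds $z$ hits both of them. By conformal invariance of the loop measure, such loops have the same positive mass in each dyadic subannulus. Hence $\tilde m_{\bs t}\to\infty$ uniformly as $\delta\to0$.

It remains to bound the other terms of~\eqref{eqn::Phi} from above. For $\delta\le1$ the arcs lie in a fixed disc $\{|w|\le C\}$. We have $\tilde g'_{\bs t,j}(\tilde W^j_{t_j})\le1$, and in the radial setting $0\le\tilde\aleph_{\bs t}\le C$ by the Schwarz lemma. So we only need $\tilde{\bs\xi}_{\bs t}$ to be bounded. In the chordal setting this follows from the standard bound $|\tilde g_{\bs t}(w)-w|\le3C$, see~\cite[Section~3.4]{Law05}. In the radial setting, $\Re(\tilde g_{\bs t}^{-1}(w)-w)$ is harmonic, continuous up to $\R$, $2\pi$-periodic, and tends to $0$ as $\Im w\to\infty$. Its mean over $[\tilde\xi^1_{\bs t},\tilde\xi^1_{\bs t}+2\pi]$ therefore vanishes. This interval contains every $\tilde\xi^j_{\bs t}$, and $\tilde g_{\bs t}^{-1}$ maps it to the part of the boundary between the tips of $\tilde\gamma^1$ and $\tilde\gamma^1+2\pi$. Thus $|\tilde\xi^1_{\bs t}+\pi|\le C+2\pi$.
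\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop::local}]
Write $U_r=U_{\bs t}(\bs\gamma,r)$. By Schilder's theorem~\cite[Theorem~5.2.3]{DZ10}, under $\QQ^{(\kappa)}$ the driving functions up to $\bs t$ satisfy the large deviation principle in the uniform norm with good rate function $\LI_{\bs t}$. So the assertion holds with $(\QQ^{(\kappa)},\LI_{\bs t})$ in place of $(\PP^{(\kappa)},\rate_{\bs t})$.

Given $M$ and $\delta$, we have $U_r\cap\LK_M\subset V_\delta$ for all small $r$. Indeed, a limit point as $r\to0$ of tuples in $U_r\cap\LK_M$ has the same driving functions as $\bs\gamma$ up to $\bs t$, hence the same curves up to $\bs t$. By~\eqref{eqn::tight}, replacing $U_r$ by $U_r\cap V_\delta$ then changes its probability under either measure by at most $n\ee^{-M/\kappa}$. We apply~\eqref{eqn::density} to the event $U_r\cap V_\delta$.

If $\bs\gamma$ is not disjoint up to $\bs t$, use Lemma~\ref{lem::Phi}~(2) to choose $\delta$ with $\Phi_{\bs t}\le-M$ on the disjoint tuples in $V_\delta$. Then $\PP^{(\kappa)}[U_r]\le(n+1)\ee^{-M/\kappa}$ for small $r$ and $\kappa$, and we let $M\to\infty$.

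Otherwise, put $\Phi=\Phi_{\bs t}(\bs\gamma;0)$ and let $\eps>0$. Choosing $\delta$ by Lemma~\ref{lem::Phi}~(1), we get for small $r$ and $\kappa$
\[
\ee^{(\Phi-\eps)/\kappa}\big(\QQ^{(\kappa)}[U_r]-n\ee^{-M/\kappa}\big)\le\PP^{(\kappa)}[U_r]\le\ee^{(\Phi+\eps)/\kappa}\,\QQ^{(\kappa)}[U_r]+n\ee^{-M/\kappa}.
\]
Let $\kappa\to0$, $r\to0$, $M\to\infty$ and $\eps\to0$, in this order; the left inequality is needed only when $\LI_{\bs t}(\bs\gamma)<\infty$. Both limits in the proposition equal $\Phi-\LI_{\bs t}(\bs\gamma)=-\rate_{\bs t}(\bs\gamma)$.
\end{proof}

\subsection{Large deviation in infinite time: proof of Theorems~\ref{thm::chordal} and~\ref{thm::radial}}\label{subsec::infinite}

What is left is the usual passage from local estimates and exponential tightness to the full principle, compare~\cite[Theorem~4.1.11 and Corollary~4.2.6]{DZ10}. We write it out.

\begin{proof}[Proof of Theorems~\ref{thm::chordal} and~\ref{thm::radial}]
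The tubes shrink as $\bs t$ increases or $r$ decreases. By Proposition~\ref{prop::local}, $\rate_{\bs t}$ is therefore nonnegative and increasing in $\bs t$. So $\rate=\sup_{\bs t}\rate_{\bs t}$, and
\begin{equation}\label{eqn::tube}
\liminf_{\kappa\to0+}\kappa\log\PP^{(\kappa)}[U_{\bs t}(\bs\gamma,r)]\ge-\rate(\bs\gamma)\qquad\text{for all }\bs\gamma,\ \bs t\text{ and }r>0.
\end{equation}
Since $\PP^{(\kappa)}[\chamber_n]=1$ and $\rate=\infty$ on $\tuples\setminus\chamber_n$, it suffices to prove the theorems in $\tuples$.

\medbreak
\emph{Lower bound.}
Let $O$ be open, $\bs\gamma\in O$ and $\rate(\bs\gamma)<M<\infty$. Some tube $U=U_{(k,\ldots,k)}(\bs\gamma,1/k)$ misses the compact set $\LK_M\setminus O$. Otherwise this set would contain a tuple with the same driving functions as $\bs\gamma$, that is, $\bs\gamma$ itself. Thus $\PP^{(\kappa)}[O]\ge\PP^{(\kappa)}[U]-n\ee^{-M/\kappa}$, and~\eqref{eqn::tube} gives $\liminf\kappa\log\PP^{(\kappa)}[O]\ge-\rate(\bs\gamma)$.

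\medbreak
\emph{Upper bound.}
Let $F$ be closed and $0<M<\inf_F\rate$; there is nothing to prove if the infimum is $0$. By Proposition~\ref{prop::local}, each point of $F\cap\LK_M$ lies in a tube $U$ with $\limsup\kappa\log\PP^{(\kappa)}[U]\le-M$. Tubes are relatively open in $\LK_M$, so finitely many of them cover $F\cap\LK_M$. Together with~\eqref{eqn::tight}, this gives $\limsup\kappa\log\PP^{(\kappa)}[F]\le-M$.

\medbreak
\emph{Goodness.}
Let $0\le L<M$. The lower bound for the open set $\LK_M^c$ and~\eqref{eqn::tight} show that $\{\rate\le L\}\subset\LK_M$. Let $\bs\gamma^{(k)}\to\bs\gamma$ with $\rate(\bs\gamma^{(k)})\le L$. Then the driving functions converge, so $U_{\bs t}(\bs\gamma,r)\supset U_{\bs t}(\bs\gamma^{(k)},r/2)$ for large $k$. By~\eqref{eqn::tube} and Proposition~\ref{prop::local}, $\rate_{\bs t}(\bs\gamma)\le L$ for every $\bs t$. Hence $\{\rate\le L\}$ is a closed subset of $\LK_M$, and so it is compact.
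\end{proof}

\end{document}
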